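\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\delta}
\newcommand{\e}{\epsilon}
\renewcommand{\l}{\lambda}

\begin{document}
\title[Critical exponents in Heintze-Reilly's inequality]{Recognizing spheres via 1st eigenvalue and the critical norm of mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\ge2$, be a closed submanifold in a geodesic contractible ball with sectional curvature $\le\d$, of radius at most $\frac{\pi}{2\sqrt\d}$ if $\d>0$. Heintze-Reilly's inequality $\l_1(M)\le n(\d+\|H\|_p^2)$ is classically stated with $p=2$. We prove it, together with its rigidity, for $p=\frac{n}{n-1}$, and show that this is the least possible exponent when $\d<0$. When $\d=0$ the critical exponent lies between $1+\frac1{2n+1}$ and $1+\frac1{n+1}$. For surfaces we determine it exactly: it is a quotient of Bessel functions, $1.2922\ldots$.
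\end{abstract}
\maketitle

\section{Introduction}

Fenchel's theorem says that a closed curve in Euclidean space has total curvature at least $2\pi$. A closed curve of length $L$ has first non-zero eigenvalue $4\pi^2/L^2$, so this is the case $n=p=1$, $\d=0$ of the inequality
\begin{equation}\label{HR}
\l_1(M)\le n\left(\d+\|H\|_p^2\right),\qquad \|H\|_p=\Big(\fint_M|H|^p\Big)^{1/p}.
\end{equation}
Here $M^n$ is a closed connected submanifold immersed in a complete manifold $N$ of sectional curvature $K_N\le\d$, $H$ is $\frac1n$ times the trace of its 2nd fundamental form, and $\fint$ denotes the average. Geodesic spheres in space forms give equality for every $p$, and the inequality gets stronger as $p$ decreases.

Reilly \cite{Re} proved \eqref{HR} with $p=2$ in Euclidean space. Heintze \cite{He} treated submanifolds of a convex ball in $N$. He obtained $p=2$ for $\d\ge0$ and radius $\le\frac\pi{4\sqrt\d}$, but only $p=\infty$ for $\d<0$, and raised the problem of improving the latter. For $n\ge2$ and $\d<0$, the exponent $p=2$ was reached by El Soufi and Ilias \cite{EI} in hyperbolic space and by Niu and Xu \cite{NX} in general.

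Hu and Xu \cite{HX} observed that a hypersurface attaining equality bounds a ball of constant curvature. They proved a quantitative version under pinching of $\|H\|_\infty$, extending \cite{CG,GR}; their choice of norm was dictated by the inequality then available. There are also versions for other operators and for the harmonic mean of several eigenvalues; see \cite{ChG} and its references. To our knowledge, for $n\ge2$ no exponent below $2$ was known in \eqref{HR}, even for surfaces in $\R^3$.

In this paper we ask which norm of mean curvature is really needed to bound $\l_1$ and to recognize a sphere. As in \cite{HX}, an open ball $B(o,R)$ is \emph{geodesic contractible} if $R$ does not exceed the injectivity radius at $o$. We put $\frac\pi{\sqrt\d}=\infty$ for $\d\le0$, so every closed submanifold of a Cartan-Hadamard manifold is covered below.

\begin{mainthm}
Let $n\ge2$, and let $M^n$ be a closed connected submanifold, of any codimension, immersed in a geodesic contractible ball $B(o,R)$ of $N$, where $K_N\le\d$ and $R\le\frac\pi{2\sqrt\d}$.
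\begin{enumerate}
\item[(M1)] The first non-zero eigenvalue satisfies
$$\l_1(M)\le n\Big(\d+\|H\|_{\frac n{n-1}}^2\Big).$$
\item[(M2)] If equality holds, then $M$ is minimally immersed in a geodesic sphere. If moreover $M$ is a hypersurface, then it is embedded and bounds a geodesic ball of constant curvature $\d$.
\item[(M3)] For $\d<0$ the exponent is optimal. For every $1\le p<\frac n{n-1}$, the hyperbolic $(n+1)$-space of curvature $\d$ contains a closed connected immersed hypersurface with $\d+\|H\|_p^2<0$.
\end{enumerate}
\end{mainthm}

Thus in negative curvature the $L^2$ norm is the right one only for surfaces. At $n=1$ the exponent $\frac n{n-1}$ becomes Heintze's $p=\infty$, in agreement with the failure of the $L^2$ inequality for hyperbolic curves noted in \cite{He}.

For $\d=0$ one can go lower, though not down to Fenchel's exponent. Let $J_\nu$ be the Bessel function of the first kind, and put
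\begin{equation}\label{pn}
\kappa_n=1-\frac{\sqrt n\,J_{n/2+1}(\sqrt n)}{J_{n/2}(\sqrt n)},\qquad p_n=\frac2{2-\kappa_n}.
\end{equation}
The classical continued fraction $1-\kappa_n=n/(n+2-n/(n+4-\cdots))$ has all its tails in $(0,1)$. Hence $\frac1{n+1}<\kappa_n<1$ and $1+\frac1{2n+1}<p_n<2$.

\begin{theo}\label{flat}
Let $M$ and $N$ be as in Main Theorem, with $\d=0$.
\begin{enumerate}
\item[(i)] Inequality \eqref{HR} holds for $p=\frac{n+2}{n+1}$. If $n=2$, it holds for $p=p_2$. In both cases equality implies the conclusions of (M2).
\item[(ii)] For every $1\le p<p_n$, \eqref{HR} fails for some closed connected immersed hypersurface of $\R^{n+1}$.
\end{enumerate}
\end{theo}

\begin{cor}
Let $p\ge1$. Reilly's inequality $\l_1\le2\|H\|_p^2$ holds for all closed connected surfaces immersed in $\R^3$ if and only if
$$p\ge p_2=\frac{2J_1(\sqrt2)}{J_1(\sqrt2)+\sqrt2J_2(\sqrt2)}=1.2922\ldots.$$
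In this range it holds in every Cartan-Hadamard manifold.
\end{cor}

\begin{rem}
For $\d>0$, Main Theorem also doubles the radius $\frac\pi{4\sqrt\d}$ of \cite{He}. That restriction is described as technical in \cite{HX}, where $\frac\pi{2\sqrt\d}$ is singled out as the natural bound.
\end{rem}

\begin{rem}
We do not determine the critical exponent for $\d>0$. For $\d=0$ and $n\ge3$ we only locate it in $[p_n,\frac{n+2}{n+1}]$, which fixes its distance from $1$ up to a factor $2$.
\end{rem}

Let us explain the main ideas. In \cite{Re,He,NX} the position vector plays two roles. Its components are test functions for $\l_1$, and it is the field inserted in the first variation formula. The two estimates are joined by Cauchy-Schwarz, which produces the $L^2$ norm. We keep the test functions of Heintze and of Niu and Xu, but use a different field in the first variation. It has length at most $1$, and length $1$ on the model sphere. It is chosen so that its divergence dominates the integrand of Rayleigh's inequality pointwise, for every position of the tangent plane. As the field is bounded, large values of $|H|$ count only linearly (Remark \ref{linear}).

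The exponent is then decided by the parts of $M$ that are minimal and radial, and this suggests the examples. We attach a doubled totally geodesic piece to a sphere or horosphere of high multiplicity, with conormals in balance. The junction is resolved by one of Karcher's saddle towers \cite{Ka,PT}. The use of such towers to resolve singular lines is familiar from minimal surface theory (cf. \cite{Kap}); here no equation has to be solved.

Comparison facts are collected in \S\ref{s2}. We prove (M1) and (M2) in \S\ref{s3}, and Theorem \ref{flat}(i) in \S\ref{s4}. The examples for (M3) and Theorem \ref{flat}(ii) are built in \S\ref{s5}. Appendix contains one estimate on Bessel functions.

\section{Preliminaries}\label{s2}

Let $s_\d$ solve $s''+\d s=0$ with $s(0)=0$, $s'(0)=1$. Put $c_\d=s_\d'$ and $k=c_\d/s_\d$, so that $c_\d^2+\d s_\d^2=1$. In \S\S\ref{s2}--\ref{s4}, $M$ and $N$ are as in Main Theorem.

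\subsection{Center of mass}
We use the standard fact on regular balls (see \cite[Chapter 2]{Jo}): under our assumptions, any two points $a,b\in B(o,R)$ are joined by a unique geodesic inside $B(o,R)$. It has no conjugate points, and it is shortest among curves in the ball. Let $\log_ab$ be its initial velocity, which is smooth in $(a,b)$, and let $d(a,b)=|\log_ab|<\frac\pi{\sqrt\d}$. Distances and geodesic spheres will refer to $d$.

Let $g$ be continuous on $[0,\frac\pi{\sqrt\d})$, with $g(0)=0$ and $g>0$ elsewhere. Choose $R'<R$ with $M\subset B(o,R')$, and minimize
$$\mathcal F(a)=\int_M\int_0^{d(a,b)}g(s)\,ds\,db$$
over the closure of $B(o,R')$. Since $d(o,\cdot)^2$ is convex, at a boundary point $a$ all vectors $\log_ab$, $b\in M$, point strictly inwards. So a minimum point $o_1$ is interior. We call it a \emph{center of mass for $g$}. With $r=d(o_1,\cdot)$ and $\theta=r^{-1}\log_{o_1}$, the equation $\nabla\mathcal F(o_1)=0$ reads
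\begin{equation}\label{center}
\int_Mg(r)\,\theta=0 .
\end{equation}

\subsection{Two comparison inequalities}
On $M$, away from the finite set $\{r=0\}$, put
$$u=|\nabla^Mr|^2,\qquad\sigma=|(\nabla^Nr)^\perp|=\sqrt{1-u}.$$
The following computations go back to \cite{He}; see also \cite[\S2]{NX}.

\begin{lem}
Let $g$ and $o_1$ be as above, and let $\phi\ge0$ with $\phi(0)=0$. Assume that $g$ and $\phi$ are continuous and piecewise smooth. Put $D_\phi=\phi'u+\phi k(n-u)$. Then
\begin{gather}
\int_MD_\phi\le-n\int_M\phi\langle H,\nabla^Nr\rangle\le n\int_M|H|\phi\sigma,\label{var}\\
\l_1\int_Mg^2\le\int_M\Big(g'^2u+\frac{g^2}{s_\d^2}(n-u)\Big).\label{ray}
\end{gather}
\end{lem}
\begin{proof}
Hessian comparison gives $\operatorname{Hess}r\ge k(g_N-dr^2)$. So the Lipschitz field $X=\phi(r)\nabla^Nr$ has $\operatorname{div}_MX\ge D_\phi$, and \eqref{var} follows from the first variation formula. Rauch comparison gives
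\begin{equation}\label{rauch}
s_\d^2(r)\,|d\theta(v)|^2\le|v|^2-dr(v)^2 .
\end{equation}
By \eqref{center} the components of $g(r)\theta$ are test functions for $\l_1$, and summing over them gives \eqref{ray}. The values of $g'$ and $\phi'$ at corners do not matter, since $u=0$ almost everywhere on each level set of $r$.
\end{proof}

\section{Proof of (M1) and (M2) in Main Theorem}\label{s3}

At a point of $M$ farthest from $o$ we have $H\ne0$. So if $\l_1\le n\d$, then (M1) holds strictly. From now on $\l_1>n\d$, and we define $h>0$ and $R_0\in(0,\frac\pi{2\sqrt\d})$ by
$$\l_1=n(\d+h^2)=\frac n{s_\d^2(R_0)},\qquad h=k(R_0).$$

\begin{lem}\label{key}
There are a center of mass $o_1$ and continuous functions $0\le\phi(r)\le1$ and $E(r)\ge0$, with $\phi<1$ for $r<R_0$ and $E>0$ for $r>R_0$, such that
\begin{equation}\label{master}
\frac nh\fint_M|H|\phi\sigma\ge n-1+\fint_M(\sigma^2+E).
\end{equation}
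\end{lem}

\begin{proof}
By \eqref{var} it suffices to show that $\int_MD_\phi\ge h\int_M(n-u+E)$.

\emph{Case 1: $\d\le0$.} Put $x=h/k(r)$ and $w=c_\d^{-2}(r)\in(0,1]$. Then $x(R_0)=1$, and
$$x'=hw,\qquad\frac{x^2}{s_\d^2}=h^2w,\qquad\l_1x^2=nh^2(w-1+x^2).$$
The last identity shows that $1-x^2\le w$. As in \cite{NX} we take $g=x$. Then \eqref{ray} becomes
\begin{equation}\label{Q}
\int_MQ\ge0,\qquad Q=\tfrac12\left[n(1-x^2)-w(1-w)u\right].
\end{equation}
Define
$$\phi=\tfrac12x(3-x^2)\ \text{ for }x\le1,\qquad\phi=1\ \text{ for }x\ge1,\qquad E=\tfrac n2(x-1)_+^2 .$$

For $x\le1$ we have $\phi k=\frac h2(3-x^2)$ and $\phi'=\frac{3h}2w(1-x^2)$. Hence
$$\frac{D_\phi}h-(n-u)-Q=\frac u2\left[(3w-1)(1-x^2)+w(1-w)\right].$$
The bracket is affine in $1-x^2\in[0,w]$, with end values $w(1-w)$ and $2w^2$. So it is nonnegative.

For $x\ge1$ we have $D_\phi=h(n-u)/x$. Dropping the nonnegative multiples of $u$, we get
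$$\frac{D_\phi}h-(n-u)-Q\ge n\Big(\frac1x-1+\frac{x^2-1}2\Big)=\frac{n(x-1)^2(x+2)}{2x}\ge E .$$
Integrating and using \eqref{Q} finishes this case.

\emph{Case 2: $\d>0$.} Rescale so that $\d=1$. Put $z=\cos r$, $z_0=\cos R_0$, $S=\sin R_0$ and $\bar z=\fint_Mz$. We take $g=\sin r$. The center $o_1$ maximizes $\fint_M\cos d(a,\cdot)$, which is positive at $a=o$. So $\bar z>0$. As in \cite{He}, we add to \eqref{ray} Rayleigh's inequality for $z-\bar z$ and get $\l_1(1-\bar z^2)\le n$. Therefore $\bar z\ge z_0$.

The function $k=z/\sqrt{1-z^2}$ is strictly convex in $z\in[0,1)$. Its tangent line at $z_0$ is
$$\ell=h+\frac{z-z_0}{S^3}=\frac{z-z_0^3}{S^3},$$
and $\fint_M\ell\ge h$. Define
$$\phi=\begin{cases}\ell/k=S^{-3}(\sin r-z_0^3\tan r),&0\le r\le R_0,\\ 1,&R_0\le r\le\frac\pi2,\\ \sin r,&\frac\pi2\le r<\pi,\end{cases}\qquad E=\frac nh(\phi k-\ell).$$
By strict convexity, $0\le\phi<1$ for $r<R_0$, and $E>0$ for $R_0<r\le\frac\pi2$. For $r\ge\frac\pi2$ we have $\phi k=z\ge z/S^3>\ell$, so $E>0$ there too.

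On the three intervals, $\phi'-\phi k$ equals $-S^{-3}z_0^3\tan^2r$, $-k$ and $0$ respectively. Each of these is at least $-z_0/S=-h$. Thus
$$D_\phi=n\phi k+(\phi'-\phi k)u\ge n\ell+hE-hu,$$
and we integrate.
\end{proof}

\begin{proof}[Proof of (M1)]
Let $Y=\|\phi\sigma\|_n$. Then $Y\le1$, and $Y>0$ by \eqref{master}. Since $n\ge2$, we have $\sigma^2\ge(\phi\sigma)^n$. H\"older's inequality and \eqref{master} give
\begin{equation}\label{holder}
\frac nh\|H\|_{\frac n{n-1}}Y\ge n-1+Y^n+\fint_ME\ge nY+(1-Y)^2+\fint_ME .
\end{equation}
The last step uses $n-1+Y^n-nY=(1-Y)\sum_{j=1}^{n-1}(1-Y^j)$. Hence $\|H\|_{n/(n-1)}\ge h$, which is (M1).
\end{proof}

\begin{proof}[Proof of (M2)]
In the case of equality, \eqref{holder} forces $Y=1$ and $E=0$ on $M$. The first gives $r\ge R_0$ and the second gives $r\le R_0$. So $r\equiv R_0$. Now \eqref{var} reads
$$h\le-\fint_M\langle H,\nabla^Nr\rangle\le\|H\|_1\le h .$$
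Thus $H$ is radial, and $M$ is minimal in the sphere $\{r=R_0\}$.

Let $M$ be a hypersurface. Since $r\equiv R_0$ and $\l_1=n/s_\d^2(R_0)$, equality holds in \eqref{ray}, and hence in \eqref{rauch} for all $v\in TM$. So $\theta:M\to S^n$ is a local homothety. As $n\ge2$, it is a diffeomorphism.

It follows that every geodesic of length $R_0$ from $o_1$ stays in $B(o,R)$. By uniqueness of geodesics, $\exp_{o_1}$ embeds the closed ball of radius $R_0$, and $M$ is the boundary of the image. By the equality in \eqref{rauch}, every normal Jacobi field with $J(0)=0$ and $|J'(0)|=1$ along these geodesics has $|J(R_0)|=s_\d(R_0)$. The ratio $|J|/s_\d$ is nondecreasing and starts from $1$, so it is identically $1$. Therefore the ball has constant curvature $\d$.
\end{proof}

\begin{rem}\label{linear}
For $t\ge0$ we have $\max_{0\le\sigma\le1}(nt\sigma-\sigma^2)=nt-1+(1-\frac{nt}2)_+^2$. So \eqref{master} also gives
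$$\fint_M|H|+\frac hn\fint_M\Big(1-\frac{n|H|}{2h}\Big)_+^2\ge h .$$
In particular, \eqref{HR} holds with $p=1$ whenever $|H|\ge\frac2n\|H\|_1$ everywhere. Indeed, if $t=\|H\|_1/h<1$, then the left side is at most $h(t+\frac1n(1-t)^2)<h$.
\end{rem}

\begin{rem}
The proof is quantitative. Let $\d\le0$ and $\|H\|_{n/(n-1)}\le(1+\e)h$. By \eqref{holder}, $1-Y^n\le n\sqrt{n\e}$ and $\fint_ME\le n\e$. Both $u$ and $(1-x)_+^2$ are at most $1-(\phi\sigma)^n$. Hence
$$\fint_M\Big(|\nabla^Mr|^2+\Big|\frac{k(R_0)}{k(r)}-1\Big|^2\Big)\le2n\sqrt{n\e}+2\e .$$
\end{rem}

\section{Proof of Theorem \ref{flat}(i)}\label{s4}

Let $\d=0$, and rescale so that $\l_1=n$, that is, $h=R_0=1$. Let $1<p<2$ and $\frac1p+\frac1q=1$. We first isolate what is required of the pair $(g,\phi)$.

\begin{lem}\label{pair}
Suppose that $g,\phi\ge0$ are continuous and piecewise smooth on $[0,\infty)$ and vanish at $0$, with $g>0$ on $(0,\infty)$ and $\phi>0$ on $(0,1]$. Suppose also that
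\begin{gather}
\phi'+(n-1)\frac\phi r+\frac12\Big(ng^2-g'^2-(n-1)\frac{g^2}{r^2}\Big)\ge\frac np,\label{C0}\\
E:=\frac\phi r+\frac{g^2}2\Big(1-\frac1{r^2}\Big)-\frac1p-\frac{\phi^q}q>0\qquad\text{for }r\ne0,1.\label{C1}
\end{gather}
Then $\|H\|_p\ge1$, and equality implies the conclusions of (M2).
\end{lem}
\begin{proof}
Use a center of mass for $g$. Multiply \eqref{C0} by $u$ and the definition of $E$ by $n\sigma^2$, and add. This gives
$$D_\phi+\frac12\Big(ng^2-g'^2u-\frac{g^2}{r^2}(n-u)\Big)\ge\frac np+n\sigma^2\Big(E+\frac{\phi^q}q\Big).$$
By \eqref{ray}, the second term on the left has nonpositive integral. By \eqref{var} and Young's inequality $|H|\phi\sigma\le\frac1p|H|^p+\frac1q(\phi\sigma)^q$,
$$\frac1p\big(\|H\|_p^p-1\big)\ge\fint_M\Big(\sigma^2E+(\sigma^2-\sigma^q)\frac{\phi^q}q\Big)\ge0 .$$

If $\|H\|_p=1$, the last integrand vanishes. At a maximum point of $r$ we have $\sigma=1$, so $\max r=1$. Then $\sigma$ takes only the values $0$ and $1$ on the connected set $\{r>0\}$. Hence $\sigma\equiv1$ and $r\equiv1$. The rest of the proof of (M2) applies unchanged.
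\end{proof}

Note that \eqref{C0} and \eqref{C1} hold wherever $g=r$, $\phi=0$ and $r^2\ge3$.

\subsection{The exponent $\frac{n+2}{n+1}$}
Here $q=n+2$. Let $a=\frac n{2(n+2)}$, and take
$$g=r,\qquad\phi=r\big(1+a(1-r^2)\big)_+ .$$
The positive zeros of $\phi$ satisfy $r^2>3$. Where $\phi>0$, \eqref{C0} is an equality and $qE=r^2-\phi^q$. The function $y\mapsto y^{-a}$ is strictly convex, so $\phi<r^{1-2a}=r^{2/q}$ for $r\neq0,1$. This is \eqref{C1}.

\subsection{The exponent $p_2$}\label{surf}
Let $n=2$ and $p=p_2$. Then $\kappa:=\kappa_2=0.45232\ldots$ and $q=2/\kappa=4.4216\ldots$. For $r\le1$ take
\begin{equation}\label{bessel}
g=\frac{J_1(\sqrt2r)}{J_1(\sqrt2)},\qquad\phi=\frac rp+\frac{gg'}2 .
\end{equation}
Then $g(1)=1$, $g'(1)=\kappa$ and $\phi(1)=1$. Bessel's equation gives $\frac1r(rgg')'=g'^2+g^2/r^2-2g^2$, so \eqref{C0} is an equality. The next lemma is proved in Appendix.

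\begin{lem}\label{tech}
The pair \eqref{bessel} satisfies $\phi>0$ and $E>0$ on $(0,1)$.
\end{lem}

For $r\ge1$ take $g=r$ and $\phi=(\phi_0)_+$, where
$$\phi_0=\Big(\frac1p+\frac12\Big)r-\frac{r^3}4-\frac cr,\qquad c=\frac14-\frac1q\in(0,0.03).$$
We have $\phi_0(1)=1$, $\phi_0'(1)=1-\kappa<0.55$, $\phi_0''<-\frac32$ and $\phi_0(\sqrt3)>0$. Where $\phi_0>0$, \eqref{C0} is again an equality, and
$$E=L-\frac{\phi_0^q}q,\qquad L=\frac{r^2}4-\frac c{r^2}.$$
The function $L$ is increasing and convex on $[1,\infty)$, and $E(1)=E'(1)=0$. As long as $\phi_0'\ge0$ we have $\phi_0\ge1$, and so
$$(\phi_0^q/q)''=\phi_0^{q-2}\big((q-1)\phi_0'^2+\phi_0\phi_0''\big)<\phi_0^{q-2}\big(3.5\cdot0.55^2-1.5\big)<0 .$$
Thus $E>0$ for $r>1$ up to the maximum point of $\phi_0$. Beyond that point $E$ increases, as long as $\phi_0>0$. Lemma \ref{pair} now completes the proof of Theorem \ref{flat}(i). \qed

\section{Examples below the critical exponents}\label{s5}

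Throughout this section $m\ge2$ is an integer and $\e=(m^2-1)^{-1/2}$.

\subsection{Resolving a junction}\label{junction}
A \emph{junction} consists of three smooth plane arcs $\gamma_0,\gamma_+,\gamma_-$ that start at one point and are straight near it, and whose initial unit tangents satisfy
$$2v_0+mv_++mv_-=0 .$$
We count $\gamma_0$ twice and each of $\gamma_\pm$ $m$ times. The $2m+2$ unit vectors are the edges of a convex polygon, namely a triangle with sides $2,m,m$.

We use the following existence theorem \cite{Ka,PT}. Take a convex polygon with $2j\ge6$ unit edges, where consecutive edges may be collinear, and assume it is not a parallelogram with a side of length $1$. Then there is a connected properly embedded minimal surface $\mathcal S\subset\R^2\times\R$, a \emph{saddle tower}, with these properties:
\begin{itemize}
\item It is symmetric in the planes $\{t=i\}$, $i\in\mathbb Z$, and meets them orthogonally. Here $t$ is the last coordinate.
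\item It has one Scherk-type end for each edge $v$. This end is the normal graph of a function $f(s,t)$ over $\{(sv,t):s\ge s_1\}$, and $f$ tends exponentially to a constant, with all derivatives, as $s\to\infty$.
\end{itemize}
The rest of $\mathcal S$, its \emph{core}, is obtained by reflections from a compact connected piece $K\subset\{0\le t\le1\}$.

Apply this to our triangle. Place the rescaled tower $\eta\mathcal S$ at the junction. Multiply the graph functions of its ends by a fixed cut-off $\chi(s)$, equal to $1$ near $s=0$ and supported where the arcs are straight. Then continue the ends along the cylinders $\gamma\times\R$. We get a smooth immersed surface $\mathcal S_\eta$, made of a core and $2m+2$ \emph{sheets}, and symmetric in the planes $t\in\eta\mathbb Z$. Put $s=0$ on the core. As $\eta\to0$, the following hold with $C$ independent of $\eta$.
\begin{enumerate}
\item[(T1)] The graph functions of the sheets have gradient at most $C$. They tend to $0$ uniformly, and smoothly on $\{s\ge s'\}$ for each $s'>0$.
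\item[(T2)] Where $\chi=1$, $\mathcal S_\eta$ is minimal. There the norm of its 2nd fundamental form, times the distance to the junction line, is at most $C$. Its unit normal satisfies $|\nu_t|\le C\eta^{-1}\operatorname{dist}(t,\eta\mathbb Z)$.
\item[(T3)] For small $s'$, the part of $\{s\le s'\}$ between two consecutive symmetry planes has area at most $C\eta(s'+\eta)$.
\end{enumerate}

\subsection{Proof of (M3) in Main Theorem}
Let $\d=-1$ and $1\le p<\frac n{n-1}$. We use the half-space model with coordinates $(x_1,\dots,x_n,y)$, $y>0$. For a hypersurface with Euclidean unit normal $\nu$, the hyperbolic and Euclidean mean curvatures are related by $H=yH_{\rm euc}+\nu_y$. We need a closed hypersurface on which $\mathcal E=\int(|H|^p-1)$ is negative.

\emph{Step 1. A periodic singular example.} Let $w$ be $1$-periodic, smooth on $[0,1]$, and equal to $-|x_1|$ near $0$. In the $(x_1,y)$-plane take $m$ copies of the graph $y=1+\e w(x_1)$, and two copies of each vertical ray $\{x_1=i,\ y\ge1\}$, $i\in\mathbb Z$. Each point $(i,1)$ is a junction, with $v_0=(0,1)$ and $v_\pm=\frac1m(\pm\e^{-1},-1)$. Take the product with $\R^{n-1}$.

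On the graph, $H=1+\frac\e nw''+O(\e^2)$ and the volume element is $1+O(\e)$. Moreover $\int_0^1w''=2$. The vertical pieces are totally geodesic. So, per unit of horizontal volume,
$$\mathcal E=m\Big(\frac{2p\e}n+O(\e^2)\Big)-2\int_1^\infty y^{-n}dy=2\Big(\frac pn-\frac1{n-1}\Big)+O(\e).$$
Fix $m$ so large that this is negative.

\emph{Step 2. Smoothing.} Cut each pair of rays at height $y_1$. Join their two ends smoothly by a translate of one fixed immersed loop. On the loop $|H|=O(y_1)$ and the volume element is $O(y_1^{-n})$. So $\mathcal E$ changes by $O(y_1^{p-n})$. Since $p<n$, it stays negative for a large $y_1$.

Next resolve all junctions as in \S\ref{junction}, with $t=x_2$. Where $\chi=1$ we have $H_{\rm euc}=0$, hence $|H|\le1$. By (T1) and (T3), the change of $\mathcal E$ per unit of horizontal volume tends to $0$ with $\eta$. We obtain a smooth immersed hypersurface $\Sigma$, invariant under a lattice $\Gamma\cong\mathbb Z^n$ of horizontal translations, such that $\Sigma/\Gamma$ is compact and $\mathcal E(\Sigma/\Gamma)<0$.

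\emph{Step 3. Closing up.} Choose $0\le\beta\in C_c^\infty(\R^n)$ whose $\Gamma$-translates sum to $1$. Let $\beta_L$ be the sum of the translates over a box of $L^n$ lattice points, viewed as a function on $\Sigma$. Divide $\Sigma$ into the translates of a compact fundamental cell. Up to translation, only finitely many functions occur as the restriction of some $\beta_L$ to a cell. By Sard's theorem they have a common regular value $c\in(0,1)$.

In the normal bundle of $\Sigma$, the set
$$M_L=\{\xi:\ |\xi|^2=\tau^2(\beta_L-c)\}$$
is then a closed smooth hypersurface. For small $\tau>0$, independent of $L$, the normal exponential map immerses it in hyperbolic space.

Over $L^n-O(L^{n-1})$ cells we have $\beta_L=1$. There $M_L$ consists of the two hypersurfaces parallel to $\Sigma$ at distance $\tau\sqrt{1-c}$. For $\tau$ small and fixed, each of these cells contributes the same negative amount to $\mathcal E(M_L)$. Only $O(L^{n-1})$ other cells contribute, each by a bounded amount. So $\mathcal E(M_L)<0$ for large $L$, and some component of $M_L$ has $\|H\|_p<1$. \qed

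\subsection{Proof of Theorem \ref{flat}(ii)}
Let $1\le p<p_n$, that is, $2(1-\frac1p)<\kappa_n$. Let $S_+\subset\R^n\times\R$ be the upper unit hemisphere, with coordinates $\omega_1,\dots,\omega_n$ and $z=\omega_{n+1}$. Let $D$ be the flat unit disk with the same boundary, and put $b=|\partial D|/|S_+|$.

\emph{Step 1. A singular example.} Let $f=z+az^2$, where $a$ is chosen below, and put $\bar f=\fint_{S_+}f$. Consider the cap $C_\e=\{(1+\e f)\omega:\omega\in S_+\}$. Let $Z$ consist of $m$ copies of $C_\e$, $m$ copies of its mirror image in $\R^n$, and two copies of $D$, glued along $\partial D$. In the half-plane with coordinates $\rho=|(x_1,\dots,x_n)|$ and $x_{n+1}$, the profile curves have initial tangents $v_0=(-1,0)$ and $v_\pm=\frac1m(1,\pm\e^{-1})$. These are balanced as in \S\ref{junction}.

On the caps $H=1-\e(f+\frac1n\Delta f)+O(\e^2)$, and $\fint_{S_+}\Delta f=-b$. On the disks $H=0$, and they carry the fraction $\e b/n+O(\e^2)$ of the volume. Integrating over the smooth pieces, we get
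\begin{equation}\label{HZ}
n\|H\|_p^2=n+\e\Big(2b\Big(1-\frac1p\Big)-2n\bar f\Big)+O(\e^2).
\end{equation}

Define the spectrum of $Z$ by the Dirichlet integral on functions that are $H^1$ on each piece and have a common trace on $\partial D$. This space splits orthogonally into two parts. The first consists of functions whose sum over the caps and whose sum over the disks both vanish. It contributes the Dirichlet eigenvalues of $C_\e$ and of $D$. Those of $D$ are at least $2n$, since $-\Delta(1-\rho^2)=2n\ge2n(1-\rho^2)$. The second part consists of functions that agree on all caps and on both disks. Its Rayleigh quotient is
$$\Big(\int_{C_\e}|\nabla\psi|^2+\frac1m\int_D|\nabla\psi|^2\Big)\Big/\Big(\int_{C_\e}\psi^2+\frac1m\int_D\psi^2\Big).$$

We determine all eigenvalues $\l\in[0,n+1]$ for small $\e$. The first part gives one value, a perturbation of the Dirichlet eigenvalue $n$ of $\omega_{n+1}$ on $S_+$. In the second part, decompose by spherical harmonics on $\partial D$. Degrees $\ge2$ give eigenvalues at least $2n/\max\rho^2>n+1$.

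In degree $j=0,1$, the eigenvalue condition is $\partial_\nu\psi+\frac1m\mu_j(\l)\psi=0$ on $\partial C_\e$. Here $\psi$ is the regular solution of $\Delta\psi+\l\psi=0$ on $C_\e$, and $\mu_j(\l)$ is the logarithmic radial derivative at $\partial D$ of the regular solution on $D$. This condition is smooth in $(\l,\e)$. At $\e=0$ it is the Neumann condition on $S_+$, whose only roots in $[0,n+1]$ are the simple roots $\l=0$ for $j=0$ and $\l=n$ for $j=1$. So besides the constants there is just one value, a perturbation of the eigenvalue $n$ of $\omega_1,\dots,\omega_n$. For $j=1$ and $\l=n$, the solution on $D$ has radial part $\rho^{1-n/2}J_{n/2}(\sqrt n\rho)$. Hence $\mu_1(n)=\kappa_n$.

The metric of $C_\e$ is $(1+2\e f)g_{S_+}+O(\e^2)$. By first order perturbation, the eigenvalue belonging to $\omega_i$ is $n+\e\Lambda_i+O(\e^2)$, where
$$\Lambda_i=(n+1)\fint_{S_+}f\left[(n-2)(1-\omega_i^2)-n^2\omega_i^2\right]+\begin{cases}\frac{n+1}n\,b\kappa_n,&i\le n,\\0,&i=n+1.\end{cases}$$
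The mean of the $n+1$ numbers $\Lambda_i$ is $b\kappa_n-2n\bar f$. The difference $\Lambda_{n+1}-\Lambda_1$ is a non-constant affine function of $a$, because $\fint_{S_+} z^4\ne\fint_{S_+} z^2\omega_1^2$. Choose $a$ so that it vanishes. Then all $\Lambda_i$ are equal, and
$$\l_1(Z)=n+\e(b\kappa_n-2n\bar f)+O(\e^2).$$

Comparing with \eqref{HZ}, we fix $m$ so large that $\l_1(Z)>n\|H\|_p^2$. Finally we straighten the profile of $C_\e$ in a short interval at its endpoint, by cutting off its graph function over the tangent line. This change is $C^1$-small and keeps the curvature bounded. So the strict inequality persists, and the profiles now form a junction.

\emph{Step 2. Smoothing.} For $\xi\in S^{n-1}$, let $t(\xi)\in[0,\pi]$ be its distance from a fixed pole. For $\eta=\pi/l$ with $l\in\mathbb N$ large, put
$$M_\eta=\{(\rho\xi,x_{n+1}):\ (\rho,x_{n+1},t(\xi))\in\mathcal S_\eta\}.$$
This is a closed connected immersed hypersurface. It is smooth over the two poles because $\mathcal S_\eta$ is symmetric in, and orthogonal to, the planes $t=0$ and $t=\pi$.

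The quantity $nH$ on $M_\eta$ is a sum of two terms. The first is the trace of the 2nd fundamental form of $\mathcal S_\eta$ in the metric $d\rho^2+dx_{n+1}^2+\rho^2dt^2$. This metric agrees with the product metric along the junction line, so the term is bounded by (T1) and (T2). The second is $(n-2)\partial_\nu\log(\rho\sin t)$. It vanishes for $n=2$, and by (T2) its size is at most $C/(\eta+\sin t)$.

The volume element contains the factor $\sin^{n-2}t$, and $n-2-p>-1$ for $n\ge3$. So in all dimensions (T3) gives
$$\int_{M_\eta\cap\{s\le s'\}}(1+|H|^p)\le C(s'+\eta).$$
Together with (T1), this shows that $\|H\|_p$ on $M_\eta$ converges to its value on $Z$.

\emph{Step 3. We have $\liminf_{\eta\to0}\l_1(M_\eta)\ge\l_1(Z)$.} We may assume that $\l_1(M_\eta)$ has a finite limit. Let $\psi_\eta$ be first eigenfunctions with $\int\psi_\eta^2=1$. By (T1), the sheets of $M_\eta$ are uniformly bi-Lipschitz to the pieces of $Z$, and their metrics converge locally uniformly in the interior. Along a subsequence, $\psi_\eta$ converges on each piece weakly in $H^1$ and strongly in $L^2$, and the traces converge in $L^2(\partial D)$.

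On the connected surface $\eta K$, the Poincar\'e and trace inequalities give
$$\eta^{-2}\int_{\eta K}|\psi-\bar\psi|^2+\eta^{-1}\int_{\partial(\eta K)}|\psi-\bar\psi|^2\le C\int_{\eta K}|\nabla\psi|^2,$$
where $\bar\psi$ is the mean value. Apply this to the core over each interval $j\eta\le t\le(j+1)\eta$, $1\le j\le l-2$, on which $\sin t$ is comparable to a constant. Integrate over $S^{n-2}$ and sum over $j$. We find that over $\eta\le t\le\pi-\eta$ the traces of $\psi_\eta$ from any two sheets differ by $O(\eta^{1/2})$ in $L^2$. We also find that $\psi_\eta^2$ has integral $O(\eta)$ on this part of the core.

The core over $t\le2\eta$ is uniformly bi-Lipschitz to a fixed compact connected Lipschitz domain scaled by $\eta$. Its Poincar\'e inequality gives, with integrals taken on the core,
$$\int_{t\le\eta}\psi_\eta^2\le C\int_{\eta\le t\le2\eta}\psi_\eta^2+C\eta^2\int_{t\le2\eta}|\nabla\psi_\eta|^2\to0 .$$
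The same holds at the other pole.

Hence the limit function has a common trace, mean value $0$ and $L^2$ norm $1$ on $Z$. Step 3 follows from lower semicontinuity of the Dirichlet integral. By Steps 1--3, $\l_1(M_\eta)>n\|H\|_p^2$ for small $\eta$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{tech}]
Put $y=r^2\in(0,1]$. Then $g=rG(y)/G(1)$, where
$$G=\sum_{j\ge0}\frac{(-y/2)^j}{j!\,(j+1)!}=1-\frac y4+\frac{y^2}{48}-\frac{y^3}{1152}+\cdots,\qquad G(1)=0.76998\ldots.$$
With primes now denoting $d/dy$, put
\begin{align*}
\tilde G&=G+2G'=\frac12-\frac y6+\frac{y^2}{64}-\frac{y^3}{1440}+\cdots,\\
U&=(yG^2)'=1-y+\frac5{16}y^2-\frac7{144}y^3+\frac7{1536}y^4-\cdots .
\end{align*}
The $j$-th coefficient of $\tilde G$ is $\frac{j+1}{j+2}$ times that of $G$. By the series for $J_1^2$, the coefficient of $y^{j+1}$ in $U$ is $-\frac{2j+3}{(j+1)^2(j+3)}$ times that of $y^j$. So on $[0,1]$ these three series and their first two derivatives alternate with nonincreasing terms, and each lies between consecutive partial sums.

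Let $T=\frac2pG(1)^2+U$, where $0.917<\frac2pG(1)^2<0.918$. Substituting in \eqref{bessel} and \eqref{C1},
$$\phi=\frac{\sqrt y\,T}{2G(1)^2}>0,\qquad E=\frac{yG\tilde G}{2G(1)^2}-\frac{\phi^q}q .$$
Let $F$ be the logarithm of the quotient of the two terms of $E$, so that
$$F=\log G+\log\tilde G-\Big(\frac q2-1\Big)\log y-q\log T+\text{const}.$$
Since $g=\phi=1$ at $r=1$, the definition in \eqref{C1} shows that $E$ and its derivative vanish there. So $F(1)=F'(1)=0$, and it suffices to prove $F''>0$.

The partial sums give
\begin{align*}
\tfrac38T-T''&\ge0.093-\tfrac1{12}y+\tfrac1{16}y^2-\tfrac7{384}y^3>0,\\
-T'-\tfrac25T&\ge0.232-\tfrac9{40}y+\tfrac1{48}y^2-\tfrac7{384}y^3>0 .
\end{align*}
Hence $(\log T)''\le\frac38-\frac4{25}=0.215$. They also give
$$0.769\le G\le1,\quad|G'|\le\tfrac14,\quad G''\ge\tfrac7{192},\qquad0.348\le\tilde G\le\tfrac12,\quad|\tilde G'|\le\tfrac16,\quad\tilde G''\ge\tfrac{13}{480}.$$
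Hence $(\log G)''>-0.07$ and $(\log\tilde G)''>-0.18$. As $y\le1$ and $q>4.42$,
$$F''>-0.25+\frac q2-1-0.215\,q=0.285\,q-1.25>0 .$$
This proves the lemma.
\end{proof}

\end{document}
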